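\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ntn}[theorem]{Notation}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ca}[1]{$\mathrm{C}^*$-algebra#1}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\wh}{\widehat}

\title{A direct proof that $C(X,A)$ is pure whenever $A$ is}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05.}

\begin{document}

\begin{abstract}
Seth and Vilalta proved that $C(X,A)$ is pure if $X$ is a compact metric space
and $A$ is a pure \ca{} that is simple or residually stably finite. We give a
short proof that uses only basic facts on Cuntz comparison. It works for every
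pure \ca{} $A$ and every compact Hausdorff space $X$.

It follows that tensoring with a separable ASH-algebra always preserves pureness.
\end{abstract}
\maketitle

\section{Introduction}

A \ca{} is \emph{pure}, in the terminology of Winter \cite{Win12}, if its
positive elements can be compared by their ranks and can be cut into any number
of nearly equal parts. The notion arose in the study of $\mathcal{Z}$-stability
for simple nuclear \ca{s}. As it refers only to the Cuntz semigroup, it has since
become a standard regularity condition for algebras that are neither simple nor
nuclear.

Pureness is preserved by ideals, quotients, extensions and inductive limits
\cite{PTV}. Tensor products are harder, even with a commutative factor, because
the Cuntz class of a function is not determined by the classes of its values.
Seth and Vilalta \cite[Theorem~A]{SV} showed that $C(X,A)$ is pure for $X$ compact
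metric and $A$ pure, provided that $A$ is simple or has only stably finite
quotients. We give a simpler proof of their theorem, in which neither proviso is
needed.

\begin{mainthm}[\ref{thm:General}]\label{thm:A}
If $A$ is a pure \ca{}, then so is $C(X,A)$ for every compact Hausdorff space $X$.
\end{mainthm}

The main application in \cite[Theorem~B]{SV} improves accordingly.

\begin{mainthm}[\ref{thm:ASH}]\label{thm:B}
The tensor product of a pure \ca{} and a separable ASH-algebra is pure.
\end{mainthm}

The proof in \cite{SV} starts from comparison and divisibility estimates that
depend on $\dim(X)$. These are upgraded to $(m,n)$-pureness by adapting
\cite[Section~6]{APTV}. The upgrade needs a halving property of $C(X,A)$, which
comes from a theorem of Blanchard and Kirchberg \cite[Theorem~4.3]{BK04} in the
simple case and from a separate argument in the finite case. The dimension
reduction theorem of Antoine, Perera, Thiel and Vilalta \cite[Theorem~5.7]{APTV},
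which rests on relative central sequence algebras, then yields pureness.

We use none of these results. Besides the standard facts listed in
Section~\ref{sec:Prelim}, the proof of Theorem~\ref{thm:A} only quotes that
pureness passes to quotients and inductive limits.

\subsection*{Strategy of the proof}
Since $A$ is an arbitrary pure algebra, the case $X=[0,1]$ can be iterated. This
gives all cubes, and hence all $X$. On the interval there are three steps.
\begin{enumerate}
\item If $11[f(t)]\leq[g(t)]$ for all $t$, then $f\precsim g$
(Proposition~\ref{prp:Coarse}). Local witnesses of the subequivalence have to be
joined at finitely many points, and three rotations suffice at each point.
\item Pointwise ranks can be almost divided (Proposition~\ref{prp:Div}). For this
we divide locally and add up over many overlapping intervals.
\item Removing the same small piece from two classes improves the ratio of their
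ranks by a fixed factor (Lemma~\ref{lem:Improve}). After finitely many removals,
(1) applies. This proves strict comparison, and (2) then gives almost
divisibility.
\end{enumerate}

The rotations in (1) pass through almost orthogonal copies of an element inside
two given right ideals, which are constructed in Proposition~\ref{prp:Sep}. For
purely infinite algebras, finding such copies is an instance of strong pure
infiniteness \cite{KR02}, which was recently shown to be automatic
\cite[Theorem~1.1]{OAI}. That result suggested that Proposition~\ref{prp:Sep}
should hold without finiteness assumptions. Our proof does not rely on it, but
shares with it the use of elements of the form $b(1-d)b$ and of the scaling
elements of Blackadar and Cuntz \cite{BC82}. The observation that a complement can
only vanish in quotients with a compact, properly infinite class is taken from
\cite[Proposition~3.4]{RT17} and \cite[Proposition~5.10]{SV}.

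Step (2) refines the sampling argument of \cite[Proposition~4.2]{SV} by covering
each point many times, a device that goes back to Kolmogorov and Ostrand
\cite{Ost65}. Step (3) is an elementary relative of the exhaustion arguments in
\cite{Win12,RT17,APTV}. The passage from divisibility of ranks to almost
divisibility under strict comparison is well known; see, for example,
\cite{Thi26}.

\section{Preliminaries}\label{sec:Prelim}

Ideals are closed and two-sided unless stated otherwise, and $1$ is the unit of
the unitization. For positive elements $a,b$ of a \ca{} $A$, we write
$a\precsim b$ if $a$ is a limit of elements $s^*bs$, and $a\sim b$ if
$a\precsim b\precsim a$. The \emph{Cuntz semigroup} $\Cu(A)$ consists of the
classes $[a]$ of positive elements in $A\otimes\mathcal{K}$, ordered by $\precsim$
and added by direct sum \cite{CEI08}. We write $x\ll[a]$ if $x\leq[(a-\ep)_+]$ for
some $\ep>0$. This relation is compatible with sums and with $^*$-homomorphisms,
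and $x'\ll x$ implies $x'\ll x''\ll x$ for some $x''$.

We freely use that $a\leq b$ implies $a\precsim b$, that $s^*s\sim ss^*$, and that
$[a+b]\leq[a]+[b]$, with equality if $ab=0$. If $a$ lies in the ideal generated by
$b$ and $\ep>0$, then $[(a-\ep)_+]\leq n[b]$ for some $n$.

\begin{ntn}
For $\delta>0$, let $\ph_\delta$ be the continuous function that is $0$ on
$[0,\delta/2]$, linear on $[\delta/2,\delta]$, and $1$ on $[\delta,\infty)$. Then
$[\ph_\delta(a)]\ll[a]$, and $\ph_\delta(a)$ acts as a unit on $(a-\delta)_+$.
\end{ntn}

\begin{lem}\label{lem:Basic}
Let $a,b$ be positive elements of a \ca{} $A$, and let $\ep>0$.
\begin{enumerate}
\item If $a\leq b+\ep$, then $(a-\ep)_+\precsim b$.
\item If $\|a-b\|<\ep$, then $(a-\ep)_+=s^*bs$ for some $s\in A$.
\item If $n[a]\leq[b]$, there are $s_1,\ldots,s_n\in A$ with
$s_i^*bs_j=\delta_{ij}(a-\ep)_+$.
\end{enumerate}
\end{lem}
\begin{proof}
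For (1), note that $(a-\ep)_+^3\leq(a-\ep)_+b(a-\ep)_+$. Part (2) is
\cite[Lemma~2.2]{KR02}. For (3), take a row $s\in M_{1,n}(A)$ with
$\|a\otimes1_n-s^*bs\|<\ep$ and apply (2) in $M_n(A)$.
\end{proof}

Every Cuntz semigroup has the following two properties; see
\cite[Proposition~4.6]{APT18} and \cite[Proposition~5.1.1]{Rob13}.
\begin{itemize}
\item[(O5)] If $x+w\leq y$, $x'\ll x$ and $w'\ll w$, there is $z$ with
$x'+z\leq y\leq x+z$ and $w'\leq z$.
\item[(O6)] If $x'\ll x\leq y+z$, there are $v\leq x,y$ and $w\leq x,z$ with
$x'\leq v+w$.
\end{itemize}

\begin{defn}[\cite{Win12,RT17}]
A \ca{} $A$ is \emph{pure} if $\Cu(A)$ is
\begin{enumerate}
\item \emph{almost unperforated}: $(m+1)x\leq my$ implies $x\leq y$, for all
$m\geq1$; and
\item \emph{almost divisible}: for $x'\ll x$ and $m\geq1$, there is $y$ with
$my\leq x$ and $x'\leq(m+1)y$.
\end{enumerate}
\end{defn}

By interpolating between $x'$ and $x$, one can arrange $x'\ll(m+1)y$ in (2). If
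$y=[c]$, we then have $x'\leq(m+1)[(c-\sigma)_+]$ for all small $\sigma>0$.

A \emph{functional} on $\Cu(A)$ is a map to $[0,\infty]$ that preserves zero,
sums, order and suprema of increasing sequences. Almost unperforation implies
\emph{strict comparison} \cite[Proposition~6.2]{ERS11}, which we use in the
following form \cite[Proposition~5.2.20]{APT18}: if $\gamma\in(0,1)$ and
$\lambda(x)\leq\gamma\lambda(y)$ for all functionals $\lambda$, then $x\leq y$.

\section{\texorpdfstring{Comparison in $\Cu(C([0,1],A))$}{Comparison in Cu(C([0,1],A))}}

The goal of this section is Proposition~\ref{prp:Coarse}, which turns pointwise
comparison with a wide margin into comparison over the interval. We first need a
way of removing one positive element from another.

\begin{lem}\label{lem:Compl}
Let $a,b,d$ be positive elements of a \ca{} $A$, and write
\[
b\ominus d:=\big(b(1-d)b\big)_+.
\]
\begin{enumerate}
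\item We have $b^2\leq(b\ominus d)+bdb$, and hence $[b]\leq[b\ominus d]+[d]$.
\item If $a\precsim b\ominus d$ and $\ep>0$, there is $u\in bA$ with
$u^*du\leq u^*u=(a-\ep)_+$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because a self-adjoint element is dominated by its positive part.
For (2), put $k=b\ominus d$. Then $k^3=kb(1-d)bk\leq kb^2k$, so $a\precsim kb^2k$.
Write $(a-\ep)_+=s^*kb^2ks$ and set $u=bks$. Then $u^*(1-d)u=s^*k^3s\geq0$.
\end{proof}

The next lemma is the scaling element construction of \cite{BC82}.

\begin{lem}\label{lem:Proj}
Let $b$ be a positive element of a \ca{} $A$ with $2[b]\ll[b]$. Then
$\overline{bAb}$ contains a projection $q$ with $b\precsim q$.
\end{lem}
\begin{proof}
Choose $\delta>0$ with $2[b]\leq[(b-\delta)_+^2]$. The element $e=\ph_\delta(b)$
equals $(b'-1)_+$, where $b'=\min(2b/\delta,2)\sim b$. So
Lemma~\ref{lem:Basic}(3) gives $y_1,y_2\in(b-\delta)_+A$ with
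$y_i^*y_j=\delta_{ij}e$. These lie in $\overline{bAb}$ and satisfy
$(1-e)^{1/2}y_i=0$. Hence $v=y_1+(1-e)^{1/2}$ is an isometry with $v^*y_2=0$. The
projection $q=1-vv^*$ lies in $\overline{bAb}$, and
$b\precsim e=y_2^*qy_2\precsim q$.
\end{proof}

\begin{prop}\label{prp:Sep}
Let $A$ be a stable pure \ca{}, and let $a,b_1,b_2\in A_+$ satisfy $\|a\|\leq1$,
$[b_1]=5[a]$ and $[b_2]=10[a]$. For every $\ep>0$ there are $u_1\in b_1A$ and
$u_2\in b_2A$ such that
\[
u_1^*u_1=u_2^*u_2=(a-\ep)_+\quad\text{and}\quad\|u_1^*u_2\|\leq\ep.
\]
\end{prop}
\begin{proof}
Set $a'=(a-\ep/2)_+$ and $R=\ep^{-2}$. We will find $u_2$ by applying
Lemma~\ref{lem:Compl}(2) to $b_2\ominus Ru_1u_1^*$. The point is to choose $u_1$
so that the ideal generated by this element contains $a$.

Since $5[a']\ll[b_1]$, we can fix $\delta>0$ such that $c=(b_1-\delta)_+$
satisfies $5[a']\leq[(c^2-\delta)_+]$. Put $p=\ph_\delta(b_1)$, and let $J$ be the
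ideal generated by $b_2\ominus Rp$. By Lemma~\ref{lem:Compl}(1),
\[
2[b_2]\leq2[p]\ll2[b_1]=[b_2]\quad\text{in }\Cu(A/J).
\]
Applying Lemma~\ref{lem:Proj} in $A/J$ and lifting, we get a positive contraction
$r\in\overline{b_2Ab_2}$ such that
\begin{equation}\label{eq:r}
r^2=r\quad\text{and}\quad b_2\precsim r\quad\text{in }A/J.
\end{equation}

\smallskip\noindent\textbf{Step 1: the choice of $u_1$.}
We halve the overlap $h=2Rcr^2c$ of $c$ and $r$, and then place $ru_1$ almost
inside the first half. Almost divisibility gives $z_0\in A_+$ and $\sigma>0$ with
$2[z_0]\leq[h]$ and $[(h-\delta)_+]\leq3[(z_0-2\sigma)_+]$. Put $z=(z_0-\sigma)_+$
and $z'=(z-\sigma)_+=(z_0-2\sigma)_+$. By Lemma~\ref{lem:Basic}(3), there are
$s_1,s_2\in A$ such that the elements $w_i=rcs_i$ satisfy
$w_i^*w_j=\delta_{ij}z$. Define
\[
e=\ph_\sigma(w_1w_1^*),\qquad d=2Rr(1-e)^2r,\qquad k_1=c\ominus d.
\]
Note that $ew_2=0$ and $(1-e)w_1z'=w_1(1-\ph_\sigma(z))z'=0$.

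We use the inequality $c^2\leq k_1+cdc$ twice. First, $s=s_1z'$ satisfies $dcs=0$,
so
\[
z'zz'=s^*cr^2cs\leq s^*c^2s\leq s^*k_1s,
\]
and therefore $z'\precsim k_1$. Second, $cdc\leq h$ gives
$c^2\leq k_1+(h-\delta)_++\delta$. By Lemma~\ref{lem:Basic}(1),
\[
5[a']\leq[(c^2-\delta)_+]\leq[k_1]+3[z']\leq4[k_1].
\]
Thus $a'\precsim k_1$. Lemma~\ref{lem:Compl}(2) provides $u_1\in cA\subseteq b_1A$
with $u_1^*u_1=(a-\ep)_+$ and $\|u_1^*du_1\|\leq1$, that is,
\begin{equation}\label{eq:u1}
R\|(1-e)ru_1\|^2\leq\tfrac12.
\end{equation}

\smallskip\noindent\textbf{Step 2: the ideal $I$ generated by
$k_2=b_2\ominus Ru_1u_1^*$ contains $a$.}
In this step all computations take place in $A/I$. Since $u_1$ is a contraction
with $pu_1=u_1$, we have $u_1u_1^*\leq p$, and so
\[
b_2(1-Rp)b_2\leq b_2(1-Ru_1u_1^*)b_2\leq0.
\]
It follows that $J\subseteq I$, so that \eqref{eq:r} holds in $A/I$. It also
follows that $y^*y\leq Ry^*u_1u_1^*y$ for every $y\in\overline{b_2A}$. Taking
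$y=r(1-e)$ and using \eqref{eq:u1}, we get
\[
\|(1-e)r\|^2\leq\tfrac12.
\]
As $r$ is a projection, $(1-e)rw_2=(1-e)w_2=w_2$. This forces $w_2=0$, whence
$z=0$, $w_1=0$ and $e=0$. Now the projection $r$ has norm less than one, so $r=0$.
Since $a\precsim b_2\precsim r$, we conclude that $a=0$ in $A/I$.

\smallskip\noindent\textbf{Step 3: the choice of $u_2$.}
By Step 2, $[a']\leq n[k_2]$ for some $n$. Lemma~\ref{lem:Compl}(1) gives
\[
10[a']\leq[b_2]\leq[k_2]+[a'].
\]
A functional $\lambda$ that is finite on $[k_2]$ is finite on $[a']$, and so
$9\lambda([a'])\leq\lambda([k_2])$ for every $\lambda$. By strict comparison,
$a'\precsim k_2$. Lemma~\ref{lem:Compl}(2) provides $u_2\in b_2A$ with
$u_2^*u_2=(a-\ep)_+$ and $R\|u_1^*u_2\|^2\leq1$.
\end{proof}

\begin{rem}
If all quotients of $A$ are stably finite, then any $u_1\in b_1A$ with
$u_1^*u_1=(a-\ep)_+$ will do, and only Step 3 is needed. Indeed, in $\Cu(A/I)$ one
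has $10[a]\leq[a']\ll[a]$, which then forces $a\in I$.
\end{rem}

\begin{prop}\label{prp:Coarse}
Let $A$ be a stable pure \ca{}, and let $f,g\in C([0,1],A)_+$. If
$11[f(t)]\leq[g(t)]$ for every $t\in[0,1]$, then $f\precsim g$.
\end{prop}
\begin{proof}
We may assume that $\|f\|\leq1$. Fix $\ep>0$, put $f_\ep=(f-\ep)_+$, and consider
the open set
\[
W=\big\{(t,s)\in[0,1]\times A:\|s^*g(t)s-f_\ep(t)\|<3\ep\big\}.
\]
It suffices to show that $W$ contains the graph of a continuous function
$s\colon[0,1]\to A$, for then $\|s^*gs-f\|<4\ep$.

For each $t$, some row $v\in M_{1,11}(A)$ satisfies
$\|v^*g(t)v-f(t)\otimes1_{11}\|<\ep$, and the same row works near $t$. So $[0,1]$
can be subdivided into finitely many closed intervals $T$, on each of which a
single row works. Lemma~\ref{lem:Basic}(2), applied in $C(T,M_{11}(A))$, gives
$v_0,\ldots,v_{10}\in C(T,A)$ with
\[
v_i^*gv_j=\delta_{ij}f_\ep\quad\text{on }T.
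\]
In particular, the graph of $v_0$ over $T$ lies in $W$.

Let $t$ be the common endpoint of two adjacent intervals. Write $a=f_\ep(t)$ and
$b=g(t)$, and let $v_j,w_j\in A$ be the values at $t$ of the two families just
constructed. We join $v_0$ to $w_0$ in the fibre of $W$ over $t$. The elements
\[
b_1=\sum_{j=1}^{5}b^{1/2}v_jv_j^*b^{1/2}\quad\text{and}\quad
b_2=\sum_{j=1}^{10}b^{1/2}w_jw_j^*b^{1/2}
\]
have classes $5[a]$ and $10[a]$, and $v_0^*b^{1/2}b_1=w_0^*b^{1/2}b_2=0$. Take
$u_i\in b_iA$ as in Proposition~\ref{prp:Sep}, and write $u_i=b^{1/2}s_i$ with
$s_i\in A$. In the list
\[
v_0,\ s_1,\ s_2,\ w_0,
\]
each term $s$ satisfies $\|s^*bs-a\|\leq\ep$, and consecutive terms $s,s'$ satisfy
$\|s^*bs'\|\leq\ep$. The rotation $s_\alpha=(\cos\alpha)s+(\sin\alpha)s'$, for
$0\leq\alpha\leq\pi/2$, therefore satisfies $\|s_\alpha^*bs_\alpha-a\|\leq2\ep$.
These three rotations join $v_0$ to $w_0$.

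Concatenating graphs and rotations gives a path $\xi\mapsto(\tau(\xi),s(\xi))$ in
$W$, defined on $[0,1]$, with $\tau$ nondecreasing from $0$ to $1$. Its image is
compact and $W$ is open. For small $\eta>0$, the path thus stays in $W$ when
$\tau$ is replaced by the homeomorphism
$\tau_\eta(\xi)=(1-\eta)\tau(\xi)+\eta\xi$ of $[0,1]$. Then $W$ contains the graph
of $s\circ\tau_\eta^{-1}$.
\end{proof}

\section{\texorpdfstring{Divisibility in $\Cu(C([0,1],A))$}{Divisibility in Cu(C([0,1],A))}}

We now divide classes over the interval, at the level of their pointwise ranks.
No compatibility between the local divisions is required for this.

\begin{ntn}
For $x\in\Cu(C([0,1],A))$, let $x(t)\in\Cu(A)$ be its image under evaluation at
$t$. We define $\wh{x}(t,\lambda)=\lambda(x(t))$ for $t\in[0,1]$ and $\lambda$ a
functional on $\Cu(A)$. The assignment $x\mapsto\wh{x}$ is additive and
order-preserving.
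\end{ntn}

\begin{prop}\label{prp:Div}
Let $A$ be a stable pure \ca{}, let $x'\ll x$ in $\Cu(C([0,1],A))$, and let
$N\geq1$. Then there are $z'\ll z$ in $\Cu(C([0,1],A))$ such that
\[
N\wh{z}\leq\wh{x}\quad\text{and}\quad\wh{x'}\leq(N+1)\wh{z'}.
\]
\end{prop}
\begin{proof}
Set $M=2N+1$ and $K=N(M+2)$, so that $K+1=(N+1)M$. Write $x=[f]$ with
$f\in C([0,1],A)_+$, and choose $\ep>0$ with $x'\leq[(f-3\ep)_+]$. Choose $n$ such
that $\|f(s)-f(t)\|\leq\ep$ whenever $|s-t|\leq(M+2)/n$.

Let $h\colon\mathbb{R}\to[0,1]$ be continuous, equal to $1$ on $[0,M]$, and zero
outside $(-1,M+1)$. Consider the functions $h_j(t)=h(nt-j)$ on $[0,1]$, for the
finitely many $j\in\mathbb{Z}$ with $h_j\neq0$. At each point, at least $M$ of
them equal $1$ and at most $M+2$ are nonzero.

Pick $t_j\in[0,1]$ with $h_j(t_j)\neq0$. Almost divisibility gives $c_j\in A_+$
and $\sigma>0$ such that
\[
K[c_j]\leq[(f(t_j)-\ep)_+]\quad\text{and}\quad
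[(f(t_j)-2\ep)_+]\leq(K+1)[(c_j-\sigma)_+]
\]
for all $j$. If $h_j(t)\neq0$, then $\|f(t)-f(t_j)\|\leq\ep$, and
Lemma~\ref{lem:Basic}(1) yields
\[
K[c_j]\leq x(t)\quad\text{and}\quad x'(t)\leq(K+1)[(c_j-\sigma)_+].
\]
Put $c=\bigoplus_jh_jc_j$, $z=[c]$ and $z'=[(c-\sigma)_+]$. Sum the first
inequality over the $j$ with $h_j(t)\neq0$, and the second over the $j$ with
$h_j(t)=1$. This gives
\[
Kz(t)\leq(M+2)x(t)\quad\text{and}\quad Mx'(t)\leq(K+1)z'(t).
\]
Now apply functionals, and divide by $M+2$ and $M$ respectively.
\end{proof}

\section{Reduction of the comparison constant}

In this section we remove the margin in Proposition~\ref{prp:Coarse} and prove
Theorem~\ref{thm:A}. Fix a stable pure \ca{} $A$, and call $\gamma>0$
\emph{admissible} if
\[
\wh{x}\leq\gamma\wh{y}\quad\text{implies}\quad x\leq y,
\qquad\text{for all }x,y\in\Cu(C([0,1],A)).
\]
By strict comparison in $A$ and Proposition~\ref{prp:Coarse}, every $\gamma<1/11$
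is admissible.

\begin{lem}\label{lem:Improve}
Every $\gamma\in(0,1)$ is admissible.
\end{lem}
\begin{proof}
Fix $N\geq20$, and put
\[
\theta=\frac{(N+1)(N+3)}{(N+2)^2}<1.
\]
We show that $\gamma\leq N/(N+3)$ is admissible whenever $\theta\gamma$ is. This
suffices, because $\theta^n\gamma<1/11$ for large $n$, and $N$ is arbitrary.

So let $\wh{x}\leq\gamma\wh{y}$, and let $x'\ll x''\ll x$. It is enough to prove
that $x'\leq y$. By Proposition~\ref{prp:Div} and interpolation, there are
$z'\ll z_1\ll z_2\ll z$ with
\[
N\wh{z}\leq\wh{x}\quad\text{and}\quad\wh{x''}\leq(N+1)\wh{z'}.
\]
Then $(N+3)\wh{z}\leq\wh{y}$. Both $1/N$ and $2/(N+3)$ are less than $1/11$, so
$z\leq x$ and $2z\leq y$.

We first remove $z_1$ from $x$. By (O5), there is $w$ with
$z'+w\leq x\leq z_1+w$. By (O6), applied to $x'\ll x''\leq z_1+w$, there is
$x_1\leq x'',w$ with $x'\leq z_1+x_1$. Then
\begin{equation}\label{eq:x1}
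(N+2)\wh{x_1}\leq\wh{x''}+(N+1)\wh{w}\leq(N+1)(\wh{z'}+\wh{w})\leq(N+1)\wh{x}.
\end{equation}

Next we remove $z_1$ from $y$, as in \cite[Lemma~2.2]{TV23}. Applying (O5) to
$z_2+z\leq y$, $z_1\ll z_2$ and $z_2\ll z$, we obtain $y_1$ with
$z_1+y_1\leq y\leq z_2+y_1$ and $z_2\leq y_1$. Then
\begin{equation}\label{eq:y1}
(N+2)\wh{y}\leq(N+3)\wh{y_1}.
\end{equation}
Indeed, where $\wh{y}$ is finite this follows from
$\wh{y}\leq\wh{y}/(N+3)+\wh{y_1}$, and where $\wh{y}$ is infinite it follows from
$y\leq2y_1$.

Together, \eqref{eq:x1} and \eqref{eq:y1} give
$\wh{x_1}\leq\theta\gamma\wh{y_1}$. Hence $x_1\leq y_1$, and
$x'\leq z_1+x_1\leq z_1+y_1\leq y$.
\end{proof}

\begin{theorem}\label{thm:General}
Let $A$ be a pure \ca{}, and let $X$ be a compact Hausdorff space. Then $C(X,A)$
is pure.
\end{theorem}
\begin{proof}
Stabilizing does not change Cuntz semigroups, so we may assume that $A$ is stable.

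Suppose first that $X=[0,1]$. If $(m+1)x\leq my$, then
$\wh{x}\leq\frac{m}{m+1}\wh{y}$, and $x\leq y$ by Lemma~\ref{lem:Improve}. Given
$x'\ll x$ and $m\geq1$, take $z$ from Proposition~\ref{prp:Div} for $N=3m+1$, and
put $y=3z$. Then
\[
m\wh{y}\leq\frac{3m}{3m+1}\,\wh{x}\quad\text{and}\quad
\wh{x'}\leq\frac{3m+2}{3m+3}\,(m+1)\wh{y}.
\]
Lemma~\ref{lem:Improve} gives $my\leq x$ and $x'\leq(m+1)y$. Thus $C([0,1],A)$ is
pure.

By induction, $C([0,1]^n,A)$ is pure for every $n$. A general $X$ is homeomorphic
to a closed subset of some cube $[0,1]^\Omega$. So $C(X,A)$ is a quotient of
$C([0,1]^\Omega,A)$, which is the inductive limit of the algebras $C([0,1]^F,A)$
over the finite sets $F\subseteq\Omega$. Inductive limits and quotients of pure
\ca{s} are pure \cite[Theorems~3.8 and~4.11]{PTV}, and the result follows.
\end{proof}

\section{Pureness of tensor products with ASH-algebras}

As in \cite[Section~6]{SV}, we reach noncommutative tensor factors through the
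extension theorem \cite[Theorem~4.11]{PTV}: a \ca{} $E$ with an ideal $I$ is pure
exactly when $I$ and $E/I$ are. Subhomogeneous algebras are of type~I, so the
following statement contains Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:ASH}
Let $A$ be a pure \ca{}, and let $B$ be the closure of an increasing union of
separable type~I \ca{s}. Then $B\otimes A$ is pure.
\end{theorem}
\begin{proof}
Since pureness passes to inductive limits, we may assume that $B$ is separable and
of type~I. For the same reason, Zorn's lemma gives an ideal $I\subseteq B$ that is
maximal among those for which $I\otimes A$ is pure.

Suppose that $I\neq B$. Then $B/I$ has a nonzero commutative hereditary subalgebra
$C_0(Y)$; see \cite[Section~6.1]{Ped79}. The ideal $I'/I$ that it generates is
stably isomorphic to $C_0(Y)$ by \cite{Bro77}. Hence $(I'/I)\otimes A$ is stably
isomorphic to an ideal of $C(Y^+,A)$, where $Y^+$ is the one-point
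compactification, and is pure by Theorem~\ref{thm:General}. As $B$ is nuclear, the
sequence
\[
0\to I\otimes A\to I'\otimes A\to(I'/I)\otimes A\to0
\]
is exact. Thus $I'\otimes A$ is pure, which contradicts the maximality of $I$.
\end{proof}

\end{document}
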